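\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Sharp stability of non-self-similar rarefaction waves]{Sharp stability criterion and optimal decay rate of non-self-similar rarefaction waves for the two-dimensional viscous Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine when a bounded solution of $u_t+uu_x+uu_y=\Delta u$ converges uniformly to the rarefaction wave issuing from a curve. This happens if and only if the curve is within bounded distance of a Lipschitz graph, measured in the direction $(1,1)$, and the initial perturbation has uniform zero mean. For every such curve and a class of large perturbations that includes square integrable and periodic ones, the error is bounded above and below by multiples of $t^{-1/2}$. No bounded solution converges faster. Huang, Qiu, Wang and Yang had obtained the rate $t^{-1/8+\epsilon}$ for curves that are straight at infinity. For their data we also identify the leading term of the error inside the fan.

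The proof rests on explicit barriers built from the heat flow of the initial discontinuity. The same barriers give the optimal rate for general fluxes in every dimension $n\ge2$.
\end{abstract}

\section{Introduction and Main Results}

We are concerned with the Cauchy problem for the 2D viscous Burgers equation
\begin{equation}\label{eq}
u_t+uu_x+uu_y=\Delta u,\qquad u(0,\cdot)=u_0\in L^\infty(\R^2).
\end{equation}
Fix constants $u_-<u_+$ and a continuous function $G:\R\to\R$, and put
\begin{equation}\label{Z}
Z(x,y)=x-G(x-y).
\end{equation}
The curve $\{Z=0\}$ meets every line of direction $(1,1)$ exactly once. The inviscid Burgers equation with the Riemann data $u_0^R=u_\pm$ on $\{\pm Z>0\}$ is solved by the non-self-similar rarefaction wave
\begin{equation}\label{uR}
u^R(t,x,y)=\begin{cases}
u_-,& Z<u_-t,\\
Z/t,& u_-t\le Z\le u_+t,\\
u_+,& Z>u_+t.
\end{cases}
\end{equation}
Such waves were constructed by Yang \cite{Yang}. A graph $y=\varphi(x)$ is of this form whenever $x\mapsto x-\varphi(x)$ is an increasing homeomorphism of $\R$. In that case $G$ is the inverse map, and $Z$ solves $y-Z-\varphi(x-Z)=0$.

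In one dimension, the stability of rarefaction waves goes back to Il'in and Oleinik \cite{IO}. Decay rates were found by Harabetian \cite{Har} and by Hattori and Nishihara \cite{HN}, who obtained $t^{-1/2}$ in $L^\infty$ for the Burgers equation. Planar waves in several dimensions were treated by Xin \cite{Xin}, with rates in \cite{Ito,NN,KNN}. Huang and Yuan \cite{HY} proved the rate $t^{-1/2}$ toward a viscous planar wave under periodic perturbations.

The only result we know for curved waves is that of Huang, Qiu, Wang and Yang \cite{HQWY}. They take $\varphi\in C^2$ with
\begin{equation}\label{old}
1-\varphi'>d_0>0,\qquad \varphi-(k_1x+c_1)\in H^1(-\infty,0),\qquad \varphi-(k_2x+c_2)\in H^1(0,\infty),
\end{equation}
and data with $u_0-w_0(Z)\in H^1\cap L^\infty$, where $w_0(z)=\frac{u_++u_-}2+\frac{u_+-u_-}{\pi}\arctan z$. Writing $\norm{\cdot}_p$ for the $L^p$ norm in space, their estimate is
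\[
\norm{u(t)-u^R(t)}_\infty\le C_\epsilon(1+t)^{-\frac18+\epsilon}\ln^3(3+t).
\]
They remark that $\frac18$ becomes $\frac17$ for integrable perturbations, and that the rate may not be optimal. We shall find the optimal rate, and also the exact conditions on the curve and on the data for stability.

The difficulty in \cite{HQWY} is that a curved profile produces error terms, which an energy method can absorb only if they are integrable. We avoid these terms as follows.

First, we replace $Z$ by its heat flow $\zeta=e^{t\Delta}Z$. When the equation is applied to a function of $\zeta-ct$, no second derivative of $\zeta$ remains. For Lipschitz $Z$ the replacement moves the level curves by $O(\sqrt t)$, which changes $u^R$ by $O(t^{-1/2})$. Moving a front by a heat equation is familiar from Goodman's work on viscous shocks \cite{Go}.

Second, we use one barrier for each level $c$, in place of a single approximate wave. It is
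\[
c+\frac{A}{ct-\zeta}\qquad\text{on }\{\zeta<ct\},
\]
modelled on the singular steady solution $-2/z$ of the 1D viscous Burgers equation. Optimizing over $c$ gives the rate $t^{-1/2}$.

Third, perturbations are measured against exact solutions, so they satisfy equations without source terms. Square integrable ones are handled by the $L^p$ energy identity of \cite{KNN} and Nash's inequality \cite{Nash}. For non-decaying ones we subtract their heat flow, integrate in the direction $(1,1)$ only, and use Oleinik's one-sided estimate \cite{Ol}.

We say that $h\in L^\infty(\R^n)$ has \emph{uniform zero mean} if
\[
\lim_{R\to\infty}\ \sup_{X\in\R^n}\ \frac1{R^n}\Big|\int_{B_R(X)}h\Big|=0 .
\]
This condition appears in Lax's work on decay to a constant \cite{Lax} and in the stabilization theory of the heat equation \cite{RE}. Ding, Yuan and Yuan \cite{DYY} recently showed that it characterizes the stability of 1D shocks. Our first theorem is a counterpart for curved rarefaction waves.

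\begin{Thm}\label{T1}
Let $G$ be continuous and let $u$ solve \eqref{eq}. Then $\norm{u(t)-u^R(t)}_\infty\to0$ as $t\to\infty$ if and only if
\begin{equation}\label{CL}
\sup_{|\xi-\xi'|\le1}|G(\xi)-G(\xi')|<\infty
\end{equation}
and $u_0-u_0^R$ has uniform zero mean.
\end{Thm}

\begin{Thm}\label{T2}
Assume \eqref{CL}, and let $u_0=\hat u_0+g+h$, where
\begin{equation}\label{hat}
u_-\le\hat u_0\le u_+,\qquad Z\,(\hat u_0-u_0^R)\in L^\infty,
\end{equation}
$g\in L^2\cap L^\infty$, $h\in L^\infty$ and $\int_0^\infty\norm{e^{s\Delta}h}_\infty ds<\infty$. Then there is $C>0$ such that
\begin{equation}\label{rate}
C^{-1}t^{-\frac12}\le\norm{u(t)-u^R(t)}_\infty\le Ct^{-\frac12},
\end{equation}
the upper bound for all $t>0$ and the lower bound for all large $t$. If $h=0$, then for each $\kappa>0$,
\begin{equation}\label{profile}
u-u^R=\frac{e^{t\Delta}Z-Z}{t}+o(t^{-\frac12})\quad\text{uniformly on }\ \Sigma_\kappa=\{u_-+\kappa\le Z/t\le u_+-\kappa\}.
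\end{equation}
Moreover, there is no $u_0\in L^\infty$ for which $\norm{u(t)-u^R(t)}_\infty=o(t^{-1/2})$.
\end{Thm}

\begin{Rem}
The inequality $1-\varphi'>d_0$ alone makes $G$ Lipschitz, and $\hat u_0=w_0(Z)$ satisfies \eqref{hat}. Thus Theorem \ref{T2} covers all the data of \cite{HQWY}. It also covers curves such as $\varphi=\frac12\sin x$ and $\varphi=-x^3$, and any bounded periodic $h$ with zero mean. On the other hand, $\varphi=x-\operatorname{arsinh}x$ satisfies $1-\varphi'>0$ but has $G=\sinh$. Its rarefaction wave attracts no bounded solution.
\end{Rem}

\begin{Rem}
For a straight line $e^{t\Delta}Z=Z$, so the error on $\Sigma_\kappa$ in \eqref{profile} is $o(t^{-1/2})$. A bend produces an error of full size inside the fan. Indeed, on $x=y$ we have $e^{t\Delta}Z-Z=G(0)-(8\pi t)^{-1/2}\int_\R G(\xi)e^{-\xi^2/8t}d\xi$. Hence, under \eqref{old} and with $h=0$,
\[
\lim_{t\to\infty}\sqrt t\,(u-u^R)(t,ct,ct)=\sqrt{\frac2\pi}\Big(\frac1{1-k_1}-\frac1{1-k_2}\Big),\qquad u_-<c<u_+ .
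\]
\end{Rem}

Both theorems will be derived from a result for the general equation
\begin{equation}\label{geq}
u_t+\dv F(u)=\Delta u,\qquad u(0,\cdot)=u_0\in L^\infty(\R^n),\qquad n\ge2,
\end{equation}
where $F:\R\to\R^n$ is smooth. Put $a=F'$, and let $Z:\R^n\to\R$ be a Lipschitz function with
\begin{equation}\label{H}
F''(c)\cdot\nabla Z(X)\ge d_0>0\qquad\text{for a.e. $X$ and all }c\in[u_-,u_+].
\end{equation}
For $t>0$ the function $c\mapsto Z(X-ta(c))$ is strictly decreasing on $[u_-,u_+]$. The rarefaction wave $u^R(t,X)$ with data $u_0^R=u_\pm$ on $\{\pm Z>0\}$ is its zero if there is one. It equals $u_-$ if the function is negative throughout, and $u_+$ if it is positive throughout.

\begin{Thm}\label{T3}
Assume \eqref{H} and let $u$ solve \eqref{geq}. Put $E(t)=\norm{u(t)-u^R(t)}_\infty$.
\begin{itemize}
\item[(i)] If $u_0=\hat u_0+g$ with \eqref{hat} and $g\in L^n\cap L^\infty$, then $E(t)\le Ct^{-1/2}$ for $t>0$.
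\item[(ii)] For any $u_0$, if $\limsup_{t\to\infty}\sqrt t\,E(t)<\infty$, then $\liminf_{t\to\infty}\sqrt t\,E(t)>0$.
\item[(iii)] Suppose that \eqref{H} holds for all $c$ in a compact interval containing $u_\pm$ and the range of $u_0$. If $u_0\to u_\pm$ uniformly as $Z\to\pm\infty$, then $E(t)\to0$.
\item[(iv)] Suppose that $F(u)=f(u)e$ with $e\in\R^n$ and $f''\ge\alpha>0$. Then $E(t)\to0$ if and only if $u_0-u_0^R$ has uniform zero mean.
\end{itemize}
\end{Thm}

\begin{Rem}
For $n=2$ and $Z=y-\varphi(x)$ with $\varphi$ Lipschitz, \eqref{H} reads $F_2''-\varphi'F_1''\ge d_0$. In \cite{HQWY} this generality is considered only for the inviscid equation. We do not know whether (iv) remains true when the values of $F''$ are not all parallel.
\end{Rem}

Section 2 collects preliminary lemmas and reduces \eqref{eq} to the setting of Theorem \ref{T3}. In Section 3 we construct the barrier, estimate the perturbations and prove the three theorems. Two auxiliary lemmas are proved in the Appendix.

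\section{Preliminaries and the reformulation of the problem}

\subsection{Preliminary lemmas}
A solution of \eqref{geq} means a bounded solution of
\begin{equation}\label{duh}
u(t)=e^{t\Delta}u_0-\int_0^t\dv e^{(t-s)\Delta}F(u(s))\,ds .
\end{equation}
We use the following standard facts; see \cite{LSU,Serre}. The solution exists globally and is unique. It is smooth for $t>0$, with $\norm{\nabla u(t)}_\infty\le C(1+t^{-1/2})$, and it is continuous up to $t=0$ if $u_0$ is continuous. Ordered data give ordered solutions, and $\norm{u(t)-v(t)}_1\le\norm{u_0-v_0}_1$ for any two solutions.

We also need a weighted estimate. For $1\le q\le\infty$, $0\le\eta\le1$, $X_0\in\R^n$ and $t\le T$,
\begin{equation}\label{loc}
\big\|e^{-\eta|\cdot-X_0|}(u-v)(t)\big\|_q\le C_T\big\|e^{-\eta|\cdot-X_0|}(u_0-v_0)\big\|_q ,
\end{equation}
with $C_T$ independent of $\eta$ and $X_0$. Indeed, the heat kernel and its gradient, multiplied by $e^{|X|}$, have $L^1$ norms at most $C_T$ and $C_Tt^{-1/2}$. So \eqref{duh} and Gronwall's inequality give \eqref{loc} for $\eta>0$, and we then let $\eta\to0$.

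The next two lemmas are proved in the Appendix.

\begin{Lem}\label{MP}
Let $w$ be continuous on $[0,T]\times\R^n$, with $0\le w\le C(1+|X|)$ and $w(0,\cdot)=0$. Suppose that on $\{w>0\}$ it is $C^{1,2}$ and satisfies $w_t+b\cdot\nabla w-\Delta w\le Cw$, where $b$ is bounded. Then $w\equiv0$.
\end{Lem}

\begin{Lem}\label{smooth}
Let $u,v$ be solutions with values in an interval $J$, and suppose that $F''(c)\cdot\nabla v\ge0$ for all $c\in J$ and $t>0$. If $2\le q<\infty$ and $u_0-v_0\in L^q$, then
\[
\norm{(u-v)(t)}_q\le\norm{u_0-v_0}_q,\qquad \norm{(u-v)(t)}_\infty\le C_{n,q}\,t^{-\frac n{2q}}\norm{u_0-v_0}_q .
\]
\end{Lem}

Let $L$ be the Lipschitz constant of $Z$. By continuity of $F''$, there are $d>0$ and a compact interval $I$, containing $[u_-,u_+]$ in its interior, such that
\begin{equation}\label{HI}
F''(c)\cdot\nabla Z\ge d\quad\text{a.e., for all }c\in I.
\end{equation}
Under the hypothesis of Theorem \ref{T3}(iii), we choose $I$ so that its interior also contains $\inf u_0$ and $\sup u_0$. Put $\Lambda=\max_I|F''|$ and
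\[
\zeta(t,\cdot)=e^{t\Delta}Z,\qquad \rho_c(t,X)=\zeta(t,X-ta(c)).
\]

\begin{Lem}\label{LZ}
Let $c\in I$, and let $c_1\le c_2$ belong to $I$.
\begin{itemize}
\item[(i)] $|\zeta-Z|\le L\sqrt{2nt}$ and $d/\Lambda\le|\nabla\zeta|\le L$.
\item[(ii)] $(a(c_2)-a(c_1))\cdot\nabla\zeta\ge d(c_2-c_1)$ and $Z(X-ta(c_1))-Z(X-ta(c_2))\ge dt(c_2-c_1)$.
\item[(iii)] For any $C^2$ function $\Psi$ and any vector $b$,
\[
(\partial_t+b\cdot\nabla-\Delta)\Psi(\rho_c)=\Psi'(\rho_c)\,(b-a(c))\cdot\nabla\rho_c-\Psi''(\rho_c)|\nabla\rho_c|^2 .
\]
\item[(iv)] A bounded function that vanishes outside a set $\{|Z|\le M\}$ has uniform zero mean.
\end{itemize}
\end{Lem}

\begin{proof}
The heat kernel is a probability density with second moment $2nt$. Convolution with it therefore preserves \eqref{HI} and the bound $|\nabla Z|\le L$. This gives (i), and integration in $c$ gives the first part of (ii). Integrating that inequality along a segment gives the second part with $\zeta(s,\cdot)$ in place of $Z$, and we let $s\to0$.

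Part (iii) follows from $(\partial_t+a(c)\cdot\nabla-\Delta)\rho_c=0$. For (iv), note that $Z(X+sF''(u_-))-Z(X)\ge ds$ for $s\ge0$. So $\{|Z|\le M\}$ meets each line of direction $F''(u_-)$ in a set of bounded length, and it meets each ball of radius $R$ in measure $O(R^{n-1})$.
\end{proof}

By the definition of $u^R$, the value $c_0=u^R(t,X)$ satisfies
\begin{equation}\label{sign}
Z(X-ta(c_0))\le0\ \text{ if }c_0<u_+,\qquad Z(X-ta(c_0))\ge0\ \text{ if }c_0>u_- .
\end{equation}

\subsection{The reformulation of the problem}\label{reform}
Equation \eqref{eq} is \eqref{geq} with $F(u)=\frac12u^2e$ and $e=(1,1)$. If $G$ is Lipschitz, then the function \eqref{Z} is Lipschitz and $e\cdot\nabla Z=1$. So \eqref{H} holds for all $c\in\R$, and the two definitions of $u^R$ agree.

Suppose only that \eqref{CL} holds. Let $G_1$ be the piecewise linear interpolant of $G$ at the integers. It is Lipschitz, and $M=\norm{G-G_1}_\infty<\infty$. Let $Z_1$ and $u_1^R$ correspond to $G_1$. As in \cite[Proposition 2.4]{HQWY}, and directly from \eqref{uR},
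\[
\norm{u^R(t)-u_1^R(t)}_\infty\le M/t,\qquad \norm{e^{t\Delta}(Z-Z_1)}_\infty\le M .
\]
The two Riemann data differ only where $|Z_1|\le M$. Hence replacing $G$ by $G_1$ affects neither \eqref{hat} nor, by Lemma \ref{LZ}(iv), the uniform zero mean condition. Also $\Sigma_\kappa$ is contained, for large $t$, in the set $\Sigma_{\kappa/2}$ defined by $Z_1$. Therefore, whenever \eqref{CL} holds, we may assume that $G$ is Lipschitz.

Finally, the substitution
\begin{equation}\label{sym}
u(t,X)\mapsto-u(t,-X),\quad F(c)\mapsto F(-c),\quad Z(X)\mapsto-Z(-X),\quad u_\pm\mapsto-u_\mp
\end{equation}
preserves all our hypotheses and leaves \eqref{eq} invariant. It turns upper bounds for $u-u^R$ into lower bounds.

\section{The proofs of the main theorems}

Throughout this section $Z$ is Lipschitz and satisfies \eqref{HI}, except at the start of the proof of Theorem \ref{T1}.

\subsection{Construction of the barrier and its consequences}

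\begin{Lem}\label{barrier}
Let $u$ be a solution whose data are continuous and take values in $I$. Let $c\in I$ and $A\ge2L^2/d$. If $u_0\le c+A/|Z|$ on $\{Z<0\}$, then
\[
u\le c+\frac A{|\rho_c|}\qquad\text{on }\{\rho_c<0\}.
\]
\end{Lem}

\begin{proof}
Put $W=c-A/\rho_c$ on $\{\rho_c<0\}$. Let $w=(u-W)_+$ on this set and $w=0$ elsewhere. Since $W\to\infty$ as $\rho_c\uparrow0$, the function $w$ is bounded and continuous, and $w(0,\cdot)=0$.

Let $\mathcal L=\partial_t+a(u)\cdot\nabla-\Delta$, so that $\mathcal Lu=0$. Where $w>0$ we have $u-c>A/|\rho_c|$, and Lemma \ref{LZ} gives
\[
\mathcal LW=\frac A{\rho_c^2}(a(u)-a(c))\cdot\nabla\rho_c-\frac{2A|\nabla\rho_c|^2}{|\rho_c|^3}\ge\frac{A}{|\rho_c|^3}(dA-2L^2)\ge0 .
\]
Thus $\mathcal Lw\le0$ on $\{w>0\}$, and Lemma \ref{MP} applies.
\end{proof}

Fix $A\ge2L^2/d$. Define the nondecreasing Lipschitz function
\[
\psi(z)=\min\{u_+,\ u_-+A/|z|\}\ \ (z<0),\qquad \psi(z)=u_+\ \ (z\ge0).
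\]
From now on $v$ denotes the solution with data $\psi(Z)$.

\begin{Prop}\label{Pv}
For $t>0$ and $c\in I$ we have $F''(c)\cdot\nabla v\ge0$, and
\[
v-u^R\le\Big(\frac{L\sqrt{2n}}d+2\sqrt{\frac Ad}\Big)t^{-\frac12}.
\]
\end{Prop}

\begin{proof}
For $s>0$ we have $\psi(Z(X+sF''(c)))\ge\psi(Z(X))$. Comparing $v$ with its translate gives the first claim.

Fix $(t,X)$ and put $c_0=u^R(t,X)$ and $\delta=(L\sqrt{2n}+\sqrt{Ad})/(d\sqrt t)$. If $c_0+\delta\ge u_+$, then $v\le u_+\le c_0+\delta$. Otherwise take $c=c_0+\delta$. By \eqref{sign} and Lemma \ref{LZ},
\[
\rho_c(t,X)\le Z(X-ta(c))+L\sqrt{2nt}\le-dt\delta+L\sqrt{2nt}=-\sqrt{Adt}.
\]
Since $c\ge u_-$, Lemma \ref{barrier} applies to $v$ and gives $v(t,X)\le c_0+\delta+\sqrt{A/(dt)}$.
\end{proof}

\subsection{Decay estimates for the perturbation}
We treat in turn perturbations in $L^n$, perturbations that do not decay, and perturbations that decay only away from $\{Z=0\}$.

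\begin{Prop}\label{Pg}
Let $g\in L^n\cap L^\infty$, and let $\bar u$ be the solution with data $\psi(Z)+|g|$. Then $\norm{(\bar u-v)(t)}_\infty\le Ct^{-1/2}$. For equation \eqref{eq} the left side is $o(t^{-1/2})$.
\end{Prop}

\begin{proof}
The function $\bar u$ lies above $u_-$ and below the solution with data $u_++|g|$. Applying Lemma \ref{smooth} to the latter and the constant solution $u_+$ gives $\bar u\le u_++Ct^{-1/2}$. Hence $\bar u$ takes values in $I$ from some time $T$ on. By \eqref{loc}, $(\bar u-v)(T)\in L^n$. Now apply Lemma \ref{smooth} from time $T$, with $q=n$ and $J=I$. This proves the bound for $t\ge2T$, and for $t\le 2T$ it follows from boundedness.

For \eqref{eq} we have $n=2$, and Lemma \ref{smooth} applies with $J=\R$ from any starting time. Thus
\[
\norm{(\bar u-v)(t)}_\infty\le Ct^{-1/2}\norm{(\bar u-v)(t/2)}_2,
\]
and it suffices to show that $\norm{(\bar u-v)(t)}_2\to0$. Let $\bar u_R$ be the solution with data $\psi(Z)+|g|\mathbf 1_{\{|X|>R\}}$. The difference $\bar u-\bar u_R$ stays bounded in $L^1$. It tends to zero in $L^\infty$, because $v\le\bar u_R\le\bar u$. So it tends to zero in $L^2$, and
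\[
\limsup_{t\to\infty}\norm{\bar u-v}_2\le\sup_t\norm{\bar u_R-v}_2\le\norm{g}_{L^2(|X|>R)} .
\]
Let $R\to\infty$.
\end{proof}

\begin{Prop}\label{Ph}
Let $F(u)=f(u)e$ with $f''\ge\alpha>0$. Let $u$ and $\tilde u$ be solutions with $u_0-\tilde u_0=h$, and put $m(t)=\frac1t\int_0^t\norm{e^{s\Delta}h}_\infty ds$. Then
\[
\norm{u(t)-u^R(t)}_\infty\le\norm{\tilde u(t)-u^R(t)}_\infty+Cm(t)^{\frac12},\qquad t>0.
\]
\end{Prop}

\begin{proof}
We may assume $h\neq0$, so that $m>0$. Write $\partial_e=e\cdot\nabla$ and $H=e^{t\Delta}h$.

\noindent\textbf{Step 1. A potential in the direction $e$.} Define
\[
V(t)=-\int_0^te^{(t-s)\Delta}\big(f(u)-f(\tilde u)\big)(s)\,ds .
\]
By \eqref{duh}, $u-\tilde u=H+\partial_eV$. Write $f(u)-f(\tilde u)=\beta\,(u-\tilde u)$ with $|\beta|\le\beta_0$. Then
\[
V_t+\beta\,\partial_eV-\Delta V=-\beta H,\qquad V(0)=0 .
\]
Lemma \ref{MP}, applied to $(\pm V-\beta_0tm(t))_+$, gives $\norm{V(t)}_\infty\le\beta_0tm(t)$.

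\noindent\textbf{Step 2. A one-sided estimate.} The function $P=\partial_eu$ satisfies
\[
P_t+f'(u)\partial_eP-\Delta P=-f''(u)P^2\le-\alpha P^2,
\]
and it is bounded for $t\ge\tau>0$. Apply Lemma \ref{MP} to $\big(P-\frac1{\alpha(t-\tau)}\big)_+$ and let $\tau\to0$. This gives $P\le1/(\alpha t)$.

By \eqref{H}, both $Z$ and $u^R$ are nondecreasing in the direction $e$. Hence, with $D=u-u^R$, the function $s\mapsto D(t,X+se)-s/(\alpha t)$ is nonincreasing. For every $\ell>0$ it follows that
\[
\frac1\ell\int_0^\ell D(t,X+se)\,ds-\frac\ell{2\alpha t}\le D(t,X)\le\frac1\ell\int_{-\ell}^0D(t,X+se)\,ds+\frac\ell{2\alpha t}.
\]

\noindent\textbf{Step 3.} Insert $D=(\tilde u-u^R)+H+\partial_eV$ in the two integrals to obtain
\[
\norm{D(t)}_\infty\le\norm{(\tilde u-u^R)(t)}_\infty+\norm{H(t)}_\infty+\frac{2\beta_0tm(t)}\ell+\frac\ell{2\alpha t}.
\]
Since $\norm{H(t)}_\infty$ is nonincreasing, it is at most $m(t)\le\norm h_\infty^{1/2}m(t)^{1/2}$. Choose $\ell=t\,m(t)^{1/2}$.
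\end{proof}

\begin{Prop}\label{Pfar}
Under the hypotheses of Theorem \ref{T3}(iii), $\limsup_{t\to\infty}\sup_X(u-u^R)\le0$.
\end{Prop}

\begin{proof}
Compare $u$ with the constants $u_\pm$ using \eqref{loc}, with $q=\infty$ and $\eta=1$. Since $Z$ is Lipschitz, this shows that for each $T$,
\begin{equation}\label{far}
u(T,X)\to u_\pm\quad\text{uniformly as }Z(X)\to\pm\infty .
\end{equation}

\noindent\textbf{Step 1.} We claim that for $c\in I$ with $c>u_-$, and for $\kappa>0$,
\begin{equation}\label{cone}
\limsup_{t\to\infty}\ \sup\{u(t,X):\ Z(X-ta(c))\le-\kappa t\}\le c .
\end{equation}
By \eqref{far}, $u(1,\cdot)\le c$ on $\{Z<-R\}$ for some $R$. Apply Lemma \ref{barrier} to $u(1+\cdot,\cdot)$ with $Z+R$ in place of $Z$. As $\rho_c(t-1,X)+R=Z(X-ta(c))+O(\sqrt t)$, we get \eqref{cone}.

\noindent\textbf{Step 2.} The function $\sup_Xu(t,X)$ is nonincreasing. We claim that its limit $M$ is at most $u_+$. Suppose not, and put
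\[
B_0=\frac{u_++M}2,\qquad \theta=\frac14\Big(\frac d{L\Lambda}\Big)^3\le\frac14 .
\]
Choose $B_1\in I$ with $B_1>M$, so close to $M$ that $c_*:=B_1-\theta(B_1-B_0)<M$. Put $\bar B=\frac12(B_0+B_1)$, and note that $c_*-\bar B\ge\frac14(B_1-B_0)$. Let $\Psi:\R\to(B_0,B_1)$ be a solution of
\[
\Psi'=-\frac d{2L^2}(\Psi-B_0)(B_1-\Psi).
\]
It decreases from $B_1$ to $B_0$, and $\Psi''=\frac d{L^2}(\Psi-\bar B)\Psi'$.

Take $T>0$ with $\sup u(T,\cdot)<B_1$. By \eqref{far} we can translate $\Psi$ so that $u(T,\cdot)\le\Psi(Z)$. Put $\rho=\rho_{c_*}(t-T,X)$ and $W=\Psi(\rho)$. By Lemma \ref{LZ}(iii),
\[
W_t+a(W)\cdot\nabla W-\Delta W=\Psi'(\rho)\,Q,\qquad Q=(a(W)-a(c_*))\cdot\nabla\rho-\frac d{L^2}(W-\bar B)|\nabla\rho|^2 .
\]
Parts (i) and (ii) of Lemma \ref{LZ} show that $Q\le0$:
\begin{itemize}
\item If $W\le\bar B$, then $Q\le-d(c_*-W)+d(\bar B-W)\le0$.
\item If $\bar B\le W\le c_*$, both terms of $Q$ are nonpositive.
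\item If $W\ge c_*$, then $Q\le\Lambda L\theta(B_1-B_0)-\dfrac d{L^2}\cdot\dfrac{B_1-B_0}4\cdot\dfrac{d^2}{\Lambda^2}=0$.
\end{itemize}
So $W$ is a supersolution with bounded gradient. Lemma \ref{MP}, applied to $(u-W)_+$ with $b=a(u)$, gives $u\le W$ for $t\ge T$.

Now fix $c\in(c_*,M)$ and put $\kappa=d(c-c_*)/2$. By Lemma \ref{LZ}(ii), every point satisfies
\[
Z(X-ta(c))\le-\kappa t\qquad\text{or}\qquad Z(X-ta(c_*))\ge\kappa t .
\]
In the first region $u\le c+o(1)$ by \eqref{cone}. In the second region $\rho\ge\kappa t-O(\sqrt t)$, so $u\le W\le B_0+o(1)$. Since $B_0<c$, we obtain $M\le c$, a contradiction.

\noindent\textbf{Step 3.} Let $\epsilon=(u_+-u_-)/N$ and $c_j=u_-+j\epsilon$ for $0\le j\le N$. Where $c_{j-1}\le u^R\le c_j$ with $j\le N-1$, \eqref{sign} and Lemma \ref{LZ}(ii) give $Z(X-ta(c_{j+1}))\le-d\epsilon t$. There $u\le u^R+2\epsilon+o(1)$ by \eqref{cone}. Where $u^R\ge c_{N-1}$, Step 2 gives $u\le u^R+\epsilon+o(1)$. Let $t\to\infty$ and then $N\to\infty$.
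\end{proof}

\subsection{The proof of Theorem \ref{T3}}
\

\noindent\textbf{Proof of (i).} Take $A\ge\max\{2L^2/d,\ \norm{Z(\hat u_0-u_0^R)}_\infty\}$. Then $u_0\le\psi(Z)+|g|$, so $u\le\bar u$. Propositions \ref{Pv} and \ref{Pg} give $u-u^R\le Ct^{-1/2}$. The opposite inequality follows from \eqref{sym}.

\medskip
\noindent\textbf{Proof of (ii).} The point is that $u^R$ has a corner at the edge of the fan, while $u$ is regular on the scale $\sqrt t$. Suppose that $\sqrt t\,E(t)$ is bounded for large $t$, and that $\sqrt{t_k}\,E(t_k)\to0$ along some sequence $t_k\to\infty$. Choose $X_0$ with $Z(X_0)=0$. For $\frac12\le s\le2$ define
\[
U_k(s,Y)=\sqrt{t_k}\,\Big(u\big(t_ks,\ X_0+t_ks\,a(u_-)+\sqrt{t_k}\,Y\big)-u_-\Big),
\]
and define $U_k^R$ from $u^R$ in the same way. By \eqref{sign} and Lemma \ref{LZ}(ii), $0\le U_k^R\le L|Y|/(ds)$. So the $U_k$ are locally bounded, uniformly in $k$. They satisfy
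\[
\partial_sU_k+b_k\cdot\nabla U_k=\Delta U_k,\qquad b_k=\sqrt{t_k}\,(a(u)-a(u_-)),\qquad |b_k|\le C|U_k| .
\]
For such equations, local bounds on the solution and the drift give interior H\"older bounds on the gradient \cite{LSU}. Hence a subsequence of $U_k(1,\cdot)$ converges locally uniformly to some $U\in C^1(\R^n)$. By the choice of $t_k$, the functions $U_k^R(1,\cdot)$ have the same limit.

Consider the line $Y=\sigma F''(u_-)$. For $\sigma\le0$ we have $Z(X_0+\sqrt{t_k}\,Y)\le0$, so $U_k^R(1,Y)=0$. For $\sigma>0$, let $c$ be the corresponding value of $u^R$. If $c<u_+$, then \eqref{sign} gives
\[
0\ge Z\big(X_0+\sqrt{t_k}\,Y-t_k(a(c)-a(u_-))\big)\ge d\sigma\sqrt{t_k}-L\Lambda t_k(c-u_-).
\]
Thus $U_k^R(1,Y)\ge\min\{d\sigma/(L\Lambda),\ \sqrt{t_k}(u_+-u_-)\}$. On this line, $U=0$ for $\sigma\le0$ and $U\ge d\sigma/(L\Lambda)$ for $\sigma>0$. This contradicts $U\in C^1$.

\medskip
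\noindent\textbf{Proof of (iii).} Combine Proposition \ref{Pfar} with \eqref{sym}.

\medskip
\noindent\textbf{Proof of (iv).} Put $h=u_0-u_0^R$, and suppose first that $h$ has uniform zero mean. The heat kernel at time $t$ is an average of the normalized indicator functions of the balls $B_{r\sqrt t}(0)$, against a fixed probability measure in $r\in(0,\infty)$. So $\norm{e^{t\Delta}h}_\infty\to0$ by dominated convergence. Apply Proposition \ref{Ph} with $\tilde u_0=u_0^R$. Then $m(t)\to0$, and $\norm{\tilde u-u^R}_\infty\to0$ by (i). Hence $E(t)\to0$.

Conversely, fix $T>0$ and write
\[
h=\big(u_0-u(T)\big)+\big(u(T)-u^R(T)\big)+\big(u^R(T)-u_0^R\big).
\]
We have $\int_0^T\norm{\nabla u}_\infty dt<\infty$. So integrating \eqref{geq} over $(0,T)\times B_R(X)$ shows that the first term has integral $O(R^{n-1})$ over $B_R(X)$, uniformly in $X$. The third term vanishes where $|Z|>LT\max_I|a|$, so it has uniform zero mean by Lemma \ref{LZ}(iv). Therefore
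\[
\limsup_{R\to\infty}\ \sup_X\frac1{|B_R|}\Big|\int_{B_R(X)}h\Big|\le E(T)\qquad\text{for every }T>0 .
\]
If $E(T)\to0$, then $h$ has uniform zero mean.\qed

\subsection{The proofs of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
Under \eqref{CL}, the equivalence follows from Subsection \ref{reform} and Theorem \ref{T3}(iv). It remains to show, for a merely continuous $G$, that convergence implies \eqref{CL}.

Choose $T>0$ with $\norm{u(T)-u^R(T)}_\infty\le\frac14(u_+-u_-)$, and then $r>0$ with $r\norm{\nabla u(T)}_\infty<\frac12(u_+-u_-)$. Then $u^R(T,\cdot)$ cannot take the values $u_+$ and $u_-$ at two points within distance $r$.

Let $|\xi-\xi'|\le r$ and $x=G(\xi)+u_+T$. At the point $(x,x-\xi)$ we have $Z=u_+T$, so $u^R(T)=u_+$. At the point $(x,x-\xi')$ we have $Z=u_+T+G(\xi)-G(\xi')$, and this must exceed $u_-T$. Hence $G(\xi')-G(\xi)<(u_+-u_-)T$. Interchanging $\xi$ and $\xi'$, and taking finitely many steps of length at most $r$, we obtain \eqref{CL}.
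\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Subsection \ref{reform} we may assume that $G$ is Lipschitz. Apply Proposition \ref{Ph} with $\tilde u_0=\hat u_0+g$. Here $m(t)\le C/t$, so Theorem \ref{T3}(i) gives the upper bound in \eqref{rate}. The lower bound and the last assertion of the theorem follow from Theorem \ref{T3}(ii).

Now let $h=0$. With $A$ as in the proof of Theorem \ref{T3}(i), Proposition \ref{Pg} gives
\begin{equation}\label{uv}
u\le v+o(t^{-\frac12})\quad\text{uniformly on }\R^2 .
\end{equation}
Put
\[
\mathcal L=\partial_t+v(\partial_x+\partial_y)-\Delta,\qquad \omega=v-u_-,\qquad \Theta=(1+t)\omega+u_-t-\zeta .
\]
Since $\zeta_x+\zeta_y=1$, we have $\mathcal L\zeta=v$. Hence $\mathcal L\omega=\mathcal L\Theta=0$, and
\[
\mathcal L(\omega\Theta)=-2\nabla\omega\cdot\nabla\Theta=-2(1+t)|\nabla v|^2+2\nabla v\cdot\nabla\zeta\le\frac{L^2}{2(1+t)} .
\]
At $t=0$ we have $\omega\Theta=\omega^2-Z\omega\le(u_+-u_-)^2+A$. Lemma \ref{MP} therefore gives
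\[
\omega\Theta\le(u_+-u_-)^2+A+\tfrac12L^2\ln(1+t).
\]
Theorem \ref{T3}(i) applies to $v$, so $\omega\ge\kappa/2$ on $\Sigma_\kappa$ for large $t$. There we get
\[
tv-\zeta\le\Theta\le C_\kappa\ln(2+t).
\]
Together with \eqref{uv}, this gives $u\le\zeta/t+o(t^{-1/2})$ on $\Sigma_\kappa$. The reverse inequality follows from \eqref{sym}. Since $u^R=Z/t$ on $\Sigma_\kappa$, this is \eqref{profile}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{MP}]
For large $K$, the function $\chi=e^{Kt}(1+|X|^2)$ satisfies $\chi_t+b\cdot\nabla\chi-\Delta\chi>C\chi$. If $w\not\equiv0$, then $w/\chi$ attains a positive maximum $\mu$ at a point with $t>0$. At that point $w-\mu\chi$ attains its maximum, which is zero. So
\[
0\le(\partial_t+b\cdot\nabla-\Delta)(w-\mu\chi)<C(w-\mu\chi)=0,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{smooth}]
Put $\phi=u-v$. By \eqref{duh}, \eqref{loc} and boundedness, $\phi\in C([0,\infty);L^p)$ for $q\le p<\infty$. Multiplying the equation for $\phi$ by $|\phi|^{p-2}\phi$ gives, for $t>0$,
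\[
\frac1p(\partial_t-\Delta)|\phi|^p+\dv\Phi+(p-1)|\phi|^{p-2}|\nabla\phi|^2+(p-1)\int_0^\phi|r|^{p-2}\big(a(v+r)-a(v)\big)\cdot\nabla v\,dr=0,
\]
where
\[
\Phi=|\phi|^{p-2}\phi\,\big(F(u)-F(v)\big)-(p-1)\int_0^\phi|r|^{p-2}\big(F(v+r)-F(v)\big)\,dr,\qquad |\Phi|\le C|\phi|^p .
\]
By hypothesis, $(a(v+r)-a(v))\cdot\nabla v$ has the sign of $r$ or vanishes. So the last term of the identity is nonnegative. Integrate against a cutoff function at scale $R$ and let $R\to\infty$. Since $4(p-1)/p\ge2$, we obtain
\begin{equation}\label{en}
\norm{\phi(t)}_p^p+2\int_s^t\big\|\nabla|\phi|^{\frac p2}\big\|_2^2\,d\tau\le\norm{\phi(s)}_p^p,\qquad 0\le s<t .
\end{equation}
In particular, $\norm{\phi(t)}_p$ is nonincreasing for each $p\ge q$.

Let $p\ge2q$. Apply Nash's inequality $\norm w_2^{2+4/n}\le C_n\norm{\nabla w}_2^2\norm w_1^{4/n}$ to $w=|\phi|^{p/2}$. By \eqref{en}, the function $y=\norm\phi_p^p$ satisfies
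\[
y'\le-2C_n^{-1}\norm{\phi(s)}_{p/2}^{-2p/n}\,y^{1+\frac2n}
\]
on $(s,\infty)$ in the sense of distributions. Therefore
\[
\norm{\phi(s+\tau)}_p\le(C/\tau)^{\frac n{2p}}\norm{\phi(s)}_{p/2},
\]
with $C$ depending only on $n$. Use this successively with $p=2^kq$ and $\tau=2^{-k}t$, for $k=1,2,\dots$. The result is
\[
\norm{\phi(t)}_\infty\le\prod_{k\ge1}\Big(\frac{C2^k}t\Big)^{\frac{n2^{-k}}{2q}}\norm{\phi(0)}_q=C_{n,q}\,t^{-\frac n{2q}}\norm{\phi(0)}_q .\qedhere
\]
\end{proof}

\end{document}
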